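\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Rigidity of orthogonally additive norms]{Rigidity of orthogonally additive norms on JB$^*$-triples and non-commutative $L^p$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for an arbitrary von Neumann algebra $\M$ and $1\le p<\infty$, every complete norm on $L^p(\M)$ whose $p$-th power is additive on orthogonal elements is automatically equivalent to the usual norm. When $p=1$ or $p>2$, such a norm is equal to the usual one up to a central weight. For $1<p\le 2$ this last conclusion fails for every non-abelian $\M$. For $p=\infty$ we describe all continuous M-seminorms on an arbitrary JB$^*$-triple. Consequently, a bounded linear map from a simple C$^*$-algebra into any Banach space which sends orthogonal elements to M-orthogonal vectors is a scalar multiple of an isometry.
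\end{abstract}

\maketitle

\section{Introduction}

The study of orthogonality preservers asks how much of a space is determined by knowing which pairs of its elements are orthogonal. For $C(K)$-spaces the question goes back to W. Arendt \cite{Ar}, who described the bounded maps preserving disjointness, and to K. Jarosz \cite{Jar}, who showed that bijective ones are automatically bounded. Automatic continuity was extended to Banach lattices by C. B. Huijsmans and B. de Pagter \cite{HP} and by A. V. Koldunov \cite{Ko}.\smallskip

In a C$^*$-algebra or a non-commutative $L^p$-space, $x$ and $y$ are \emph{orthogonal}, written $x\perp y$, when $xy^*=y^*x=0$. In a JB$^*$-triple the condition reads $L(x,y)=0$. Bounded orthogonality preservers between C$^*$-algebras were determined in \cite{BFGMP}. M. Burgos, J. J. Garc\'es and A. M. Peralta \cite{BGP} proved that linear bijections preserving orthogonality in both directions are continuous on weakly compact JB$^*$-triples and between atomic JBW$^*$-triples, once summands of rank one are excluded. They also showed that on several classes of elementary triples such maps are scalar multiples of isometries.\smallskip

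These arguments use the algebraic structure of the target. It is natural to ask whether the same conclusions hold when the target is an arbitrary Banach space. For $1\le p<\infty$, a seminorm $N$ is called \emph{$p$-additive} if
$$N(x+y)^p=N(x)^p+N(y)^p\quad\hbox{whenever } x\perp y.$$
It is \emph{$\infty$-additive}, or an \emph{M-seminorm}, if $N(x+y)=\max\{N(x),N(y)\}$ whenever $x\perp y$. For Banach lattices these are the axioms of S. Kakutani \cite{Kak} and H. F. Bohnenblust \cite{Bo}. Every orthogonality preserver $T$ between JB$^*$-triples, or between $L^p$-spaces, gives such a seminorm, namely $\|T(\cdot)\|$. Two questions arise. Is every complete $p$-additive norm equivalent to the original norm? Is it, up to an obvious weight, \emph{equal} to the original norm?\smallskip

T. Oikhberg, Peralta and M. Ram\'{\i}rez \cite{OPR} answered the first question for $p=\infty$ on von Neumann algebras and compact C$^*$-algebras. For finite $p$, Oikhberg, Peralta and D. Puglisi \cite{OPP} treated abelian and discrete von Neumann algebras. Oikhberg and Peralta \cite{OP} then treated separably acting semifinite algebras, with $p\ne2$. The closest result on the second question is also in \cite{OP}: for a semifinite factor not of type I$_2$ and $p\neq 2$, a $p$-additive norm agrees with a multiple of the usual one up to a constant $C(p)$, and $C(1)=1$.\smallskip

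In this paper we answer both questions for every von Neumann algebra $\M$ and every finite $p$. The first answer is always affirmative. The second depends on $p$. If $p=1$ or $p>2$, the complete $p$-additive norms on $L^p(\M)$ are exactly the norms
$$N(x)=\|hx\|_p,\qquad h \hbox{ positive, invertible and central in } \M.$$
If $1<p\le2$, there are others whenever $\M$ is not abelian (Theorem \ref{t main}). In particular, the constant $C(p)$ can be taken to be $1$ for all $p>2$, and for no $p$ in $(1,2)$. For $p=\infty$ we answer the second question on all JB$^*$-triples, in this case assuming continuity. A continuous M-seminorm is a weighted supremum of the norms of the Cartan factor representations, except that a factor of rank one may carry any continuous seminorm (Theorem \ref{t triples}).\smallskip

Section 2 collects the tools we need. Section 3 deals with real symmetric $2\times2$ matrices, where the threshold $p=2$ appears, and with Cartan factors. Section 4 is devoted to JB$^*$-triples. In Section 5 we prove automatic continuity for a class of bimodules which includes all non-commutative $L^p$-spaces and symmetric operator spaces. This gives a non-commutative form of the continuity theorem of \cite{HP,Ko}. We also give there a negative answer to the problem on semi-M-norms studied in \cite{OPR,Ram}. Section 6 contains the results on $L^p$-spaces. The reduction to $2\times 2$ matrices and the gliding hump along orthogonal sequences are taken over from \cite[\S4]{BGP}. Other borrowed ideas are credited where they are used.

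\section{Notation and preliminaries}

Spaces and seminorms are complex, except on JB-algebras, where they are real. For a continuous seminorm $N$ on a Banach space $X$, we write $\|N\|$ for its supremum on the unit ball, and
$$N^{**}(x)=\sup\{|x(\psi)| : \psi\in X^*,\ |\psi|\le N\}\qquad (x\in X^{**}).$$
This is a norm continuous, weak$^*$ lower semicontinuous seminorm extending $N$. By the Hahn--Banach theorem, the operation $N\mapsto N^{**}$ commutes with restriction to closed real subspaces and with finite maxima. Goldstine's theorem for the norm $\max\{\|\cdot\|,N/c\}$ therefore gives the following.
\begin{enumerate}
\item[(G)] If $Y\subseteq X$ is a closed real subspace, $x\in Y^{**}$, $\|x\|\le1$ and $N^{**}(x)<c$, then $x$ lies in the weak$^*$ closure of $\{y\in Y:\|y\|\le1,\ N(y)\le c\}$.
\end{enumerate}

A \emph{JB$^*$-triple} \cite{Ka} is a complex Banach space $E$ with a continuous Jordan triple product $\{a,b,x\}=L(a,b)x$, conjugate linear in $b$, such that each $L(a,a)$ is hermitian, with non-negative spectrum and norm $\|a\|^2$. A \emph{tripotent} is an element $u=\{u,u,u\}$. Its Peirce space $E_2(u)=\{x:L(u,u)x=x\}$ is a JB$^*$-algebra with product $\{x,u,y\}$ and involution $\{u,x,u\}$. A non-zero tripotent $u$ is \emph{minimal} if $E_2(u)=\CC u$, and has \emph{rank two} if it is the sum of two orthogonal minimal tripotents. The Cartan factors of rank one are the Hilbert spaces, and they contain no two non-zero orthogonal elements. We shall use four known facts.
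\begin{enumerate}
\item[(T1)] Each $x\in E$ has a range tripotent $r(x)\in E^{**}$. The closed inner ideal $E(x)$ generated by $x$ is a JB$^*$-algebra containing $x$ as a positive element, and its bidual is $E_2^{**}(r(x))$ \cite{BCZ}.
\item[(T2)] $E^{**}$ is the $\ell_\infty$-sum of a family of Cartan factors $(C_\gamma)$ and an ideal without minimal tripotents \cite{FR85,FR86}. We write $\pi_\gamma:E^{**}\to C_\gamma$ for the projections.
\item[(T3)] For each rank-two tripotent $u\in E^{**}$ there is $x\in E$ with $x-u\perp u$ \cite[Theorems 3.3 and 3.4]{BFMP}.
\item[(T4)] In a Cartan factor $C$ of rank at least two, any two minimal tripotents lie in $C_2(u)$ for some rank-two tripotent $u$, and $C_2(u)$ is a spin factor of dimension at least three (\cite[Lemma 3.10]{FP} and \cite[Lemma 2.7]{FMP}).
\end{enumerate}

For JB-algebras we refer to \cite{AS,HOS}. We put $U_a b=2a\circ(a\circ b)-a^2\circ b$. Orthogonality in a JB-algebra is that of its complexification. By the Shirshov--Cohn theorem, a computation involving only two elements and the unit may be carried out in a C$^*$-algebra. We write $H_2(\RR)$ for the JB-algebra of real symmetric $2\times2$ matrices.\smallskip

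Let $\M$ be a von Neumann algebra with centre $Z(\M)$. We use Haagerup's $L^p$-spaces (see \cite{HJX}). Let $\widetilde\M$ be the crossed product of $\M$ by a modular group, with dual action $\theta$ and trace $\tilde\tau$, so that $\tilde\tau\circ\theta_s=e^{-s}\tilde\tau$ and $\M$ is the fixed point algebra of $\theta$. Then $L^p(\M)$ consists of the $\tilde\tau$-measurable operators $x$ with $\theta_s(x)=e^{-s/p}x$, and $\|x\|_p^p=\tr|x|^p$. We identify $L^1(\M)$ with $\M_*$. The Mazur maps between these spaces are uniformly continuous on bounded sets \cite{Ri}. Hence so are $\varphi\mapsto\varphi^{1/p}$ on $L^1(\M)_+$ and $x\mapsto|x|^p$ on $L^p(\M)$.\smallskip

For $\varphi\in L^1(\M)_+$, define a normal functional on $Z(\widetilde\M)$ by
$$\widehat\varphi(z)=\tilde\tau\big(z\,\chi_{(1,\infty)}(\varphi)\big).$$
For $z\in Z(\M)$ we have $\widehat\varphi(z)=\tr(z\varphi)$. The main theorem of U. Haagerup and E. St{\o}rmer \cite{HS} states that
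\begin{equation}\label{e HS}
\inf\{\|u\varphi u^*-\psi\|_1: u\in\M \hbox{ unitary}\}=\|\widehat\varphi-\widehat\psi\|\qquad(\varphi,\psi\in L^1(\M)_+).
\end{equation}

We call a unital contractive Banach $\M$-bimodule $X$ \emph{admissible} if:
\begin{enumerate}[$a)$]
\item $zx=xz$ for all $z\in Z(\M)$ and $x\in X$;
\item $x=0$ whenever $z_ix=0$ for a family of central projections with sum $1$;
\item $zX$ is finite dimensional whenever $z$ is a central projection and $z\M$ is a finite dimensional factor.
\end{enumerate}
The spaces $L^p(\M)$, $1\le p\le\infty$, are admissible. So is every Banach bimodule of measurable operators, and in particular every symmetric operator space. In $X$ we write $x\perp y$ if $x=exf$ and $y=(1-e)y(1-f)$ for some projections $e,f\in\M$. In these examples this is the usual relation.\smallskip

Finally, let $e,f\in\M$ be projections, and let $u,v$ be partial isometries with
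\begin{equation}\label{e uv}
u^*u=e\perp uu^*,\qquad vv^*=f\perp v^*v .
\end{equation}
For $a\in M_2(\CC)$ and $x\in eXf$ we put
\begin{equation}\label{e Phi}
\Phi_a(x)=a_{11}x+a_{12}xv+a_{21}ux+a_{22}uxv .
\end{equation}
For unit vectors $\xi,\eta\in\CC^2$ let $u_\xi=\xi_1e+\xi_2u$ and $v_\eta=\eta_1f+\eta_2v$. Then $u_{\xi'}^*u_\xi=(\xi|\xi')e$ and $v_\eta v_{\eta'}^*=(\eta|\eta')f$. Thus $e_\xi=u_\xi u_\xi^*$ and $f_\eta=v_\eta^*v_\eta$ are projections equivalent to $e$ and $f$, and orthogonal vectors give orthogonal projections. The map $\Phi_{\xi\eta^t}:x\mapsto u_\xi xv_\eta$ is an isometry of $eXf$ onto $e_\xi Xf_\eta$.

\section{Orthogonally additive seminorms on Cartan factors}

All our rigidity results rest on the next proposition. Additivity alone leaves much freedom on $H_2(\RR)$, and it is the triangle inequality which removes it.

\begin{proposition}\label{p H2}
Let $p=1$ or $2<p\le\infty$. Every $p$-additive seminorm $N$ on $H_2(\RR)$ is constant on the rank-one projections.
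\end{proposition}

\begin{proof}
Identify $(t,w)\in\RR\times\RR^2$ with $\left(\begin{smallmatrix}t+w_1&w_2\\ w_2&t-w_1\end{smallmatrix}\right)$. The rank-one projections are $e_v=\frac12(1,v)$ with $|v|=1$. We have $e_v\perp e_{-v}$ and
$$(t,rv)=(t+r)e_v+(t-r)e_{-v}.$$

Suppose first that $p<\infty$. The function $F=N^p$ is convex. Since $F(e_v)+F(e_{-v})=F(1,0)$, we can write $F(e_v)=c+g(v)$ with $g$ odd. The one-sided derivative of $F$ at $(1,0)$ in the direction $(0,w)$ equals $2p|w|g(w/|w|)$. It is sublinear in $w$ by convexity, and it is odd, so it is linear. After a rotation of $\RR^2$ we may assume that $g(v)=\alpha v_2$. With $r=|w|>0$ we obtain
\begin{equation}\label{e F}
F(t,w)=c\big(|t+r|^p+|t-r|^p\big)+\frac{\alpha w_2}{r}\big(|t+r|^p-|t-r|^p\big).
\end{equation}
We have to show that $\alpha=0$. Suppose that $\alpha\neq0$.\smallskip

If $p=1$, take $x=(0,(1,0))$ and $y=(\frac12,(0,\beta))$, and let $r=\sqrt{1+\beta^2}$. By \eqref{e F},
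$$F(x+y)+F(x-y)-2F(x)=4c(r-1)+\frac{2\alpha\beta}{r}.$$
This is negative for small $\beta$ with $\alpha\beta<0$, contradicting convexity.\smallskip

If $2<p<\infty$, take $x=(1,(1,0))$ and $y=(\delta,(-\delta,\beta))$ with $\delta,\beta$ small. At $x+y$ we have $r=1-\delta+O(\beta^2)$, so $t+r=2+O(\beta^2)$ and $t-r=2\delta+O(\beta^2)$. Hence
$$F(x+y)=2^pc+\frac{2^p\alpha\beta}{1-\delta}+O(\beta^2+|\delta|^p),$$
and therefore
$$F(x+y)+F(x-y)-2F(x)=\frac{2^{p+1}\alpha\beta\delta}{1-\delta^2}+O(\beta^2+|\delta|^p).$$
Choose $\delta>0$ and $\beta=-\operatorname{sgn}(\alpha)\delta^{p/2}$. The first term is negative and of order $\delta^{1+p/2}$, while the error is $O(\delta^p)$. As $1+p/2<p$, convexity fails again.\smallskip

Now let $p=\infty$, and let $c$ be the value of $N$ at the unit. Then $\max\{N(e_v),N(e_{-v})\}=c$ for all $v$. Suppose that $N(e_{-v})<c$, and choose $\lambda>1$ with $\lambda N(e_{-v})<c$. The matrix $x=e_v+\lambda e_{-v}$ satisfies $N(x)=c$. Let $y=(0,w)$, where $w\neq0$ is small and perpendicular to $v$. The smaller eigenvalue of $x\pm y$ lies in $(0,1)$. The larger eigenvalue and its spectral projection are close to $\lambda$ and $e_{-v}$. Thus $N(x\pm y)<c=N(x)$, which is impossible.
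\end{proof}

\begin{proposition}\label{p Cartan}
Let $p=1$ or $2<p\le\infty$, and let $N$ be a seminorm on a Cartan factor $C$ of rank at least two. Suppose that $N$ is $p$-additive on the self-adjoint part of $C_2(u)$ for every rank-two tripotent $u$. Then $N$ is constant on the minimal tripotents of $C$.
\end{proposition}

\begin{proof}
By (T4), two given minimal tripotents lie in a spin factor $V=C_2(u)$ of dimension at least three, with product
$$\{x,y,z\}=(x|y)z+(z|y)x-(x|\bar z)\bar y.$$
The minimal tripotents of $V$ are the elements $[a,b]=\frac12(a+ib)$, where $a,b$ are real orthonormal vectors (cf.\ \cite[Remark 2.1]{BGP}). The vector $a=[a,b]+[a,-b]$ is a rank-two tripotent with $C_2(a)=V$.

If $P$ is a real plane perpendicular to $a$, then $\RR a+iP$ is a subalgebra of the self-adjoint part of $C_2(a)$. It is isomorphic to $H_2(\RR)$, and its rank-one projections are the $[a,b]$ with $b\in P$. By Proposition \ref{p H2}, $N([a,b])$ does not depend on $b$.\smallskip

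Let $[a,b]$ and $[a',b']$ be given. Multiplying the second by a scalar of modulus one, we may assume that $(a|b')=0$. Since $-i[a,b']=[b',-a]$ and $-i[a',b']=[b',-a']$, we get
$$N([a,b])=N([a,b'])=N([b',-a])=N([b',-a'])=N([a',b']).\qedhere$$
\end{proof}

\section{M-seminorms on JB$^*$-triples}

A JB$^*$-triple may have no non-zero tripotents, so the main task is to carry the M-property over to the bidual. We begin with a monotonicity property in the commutative case.

\begin{lem}\label{l comm}
Let $N$ be a continuous M-seminorm on $C_0(\Omega,\RR)$. If $\|g\|\le1$ and $f\ge\lambda>0$ on $\{g\ne0\}$, then $\lambda N(g)\le N(f)$.
\end{lem}

\begin{proof}
Fix $0<\mu<\lambda$. Put $U=\{f>\mu\}$ and
$$m=\sup\{N(k):k\in C_c(U),\ \|k\|\le1\}.$$
Then $N(g)\le m$, and we may assume that $m>0$. Given $0<\varepsilon<m$, choose $k$ as above with $N(k)>m-\varepsilon$. Since $N(k)=\max\{N(k_+),N(k_-)\}$, we may take $0\le k\le 1$.

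Let $\psi$ be a real measure, dominated by $N$ as a functional, with $\psi(k)=N(k)$. If $l\perp k$, then $\psi(k)+t\psi(l)\le N(k+tl)=N(k)$ for all small real $t$, so $\psi(l)=0$. Hence $\psi$ is carried by the support of $k$, and so $\|\psi\|\le m$. As $\psi(k)>m-\varepsilon$, we get $\psi_+(U)>m-\varepsilon$ and $\psi_-(U)<\varepsilon$. Therefore
$$N(f)\ge\psi(f)\ge\mu(m-\varepsilon)-\varepsilon\|f\|.$$
Let $\varepsilon\to0$ to obtain $N(f)\ge\mu N(g)$, and then let $\mu\to\lambda$.
\end{proof}

In the next proof, projections are cut down as in the non-commutative theorems of Egoroff and Lusin (compare \cite{BFMP}).

\begin{proposition}\label{p bidual}
Let $N$ be a continuous M-seminorm on a JB-algebra $J$. For mutually orthogonal projections $e_1,\dots,e_n\in J^{**}$ and real numbers $\lambda_i$,
\begin{equation}\label{e max}
N^{**}\Big(\sum_i\lambda_ie_i\Big)=\max_i|\lambda_i|\,N^{**}(e_i).
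\end{equation}
\end{proposition}

\begin{proof}
By continuity and homogeneity we may assume that the $\lambda_i$ are distinct and $0<|\lambda_i|\le1$. Put $x=\sum_i\lambda_ie_i$ and $m=\|N\|$, and fix $c>N^{**}(x)$. Convex sets have the same weak$^*$ and $\sigma$-strong closures. So (G) provides a net $(a_\alpha)$ in the unit ball of $J$ with $N(a_\alpha)\le c$ and $a_\alpha\to x$ $\sigma$-strongly.\smallskip

Fix $\eta>0$ such that $2\eta$ is smaller than all $|\lambda_i|$ and all $|\lambda_i-\lambda_j|$ with $i\ne j$. The positive elements $b_{i,\alpha}=U_{e_i}((a_\alpha-\lambda_i)^2)$ converge weak$^*$ to $U_{e_i}((x-\lambda_i)^2)=0$. Let $e_{i,\alpha}$ be the spectral projection of $b_{i,\alpha}$ for $[0,\eta^4]$, taken in $U_{e_i}(J^{**})$. Then $0\le e_i-e_{i,\alpha}\le\eta^{-4}b_{i,\alpha}$, so $e_{i,\alpha}\to e_i$ weak$^*$.

Let $g_i(t)=\max\{0,1-|t-\lambda_i|/\eta\}$ and $z_{i,\alpha}=U_{g_i(a_\alpha)}e_{i,\alpha}$. In a C$^*$-algebra containing $a_\alpha$ and $e_{i,\alpha}$ we have $\|(a_\alpha-\lambda_i)e_{i,\alpha}\|\le\eta^2$. Since $|1-g_i(t)|\le|t-\lambda_i|/\eta$, it follows that $\|(1-g_i(a_\alpha))e_{i,\alpha}\|\le\eta$. Thus
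\begin{equation}\label{e close}
\|z_{i,\alpha}-e_{i,\alpha}\|\le2\eta .
\end{equation}

We first prove the inequality $\ge$ in \eqref{e max}. Choose a continuous function $f_i$ with $f_i(0)=0$, with $f_i=\lambda_i$ on the support of $g_i$, and with $|f_i(t)-t|\le\eta$ for all $t$. Let $d$ lie in the unit ball of $J$ and put $k=U_{g_i(a_\alpha)}d$. In a C$^*$-algebra containing $a_\alpha$ and $d$ we have $f_i(a_\alpha)k=kf_i(a_\alpha)=\lambda_ik$. So $f_i(a_\alpha)$ and $k$ generate an algebra $C_0(\Omega,\RR)$ in which $f_i(a_\alpha)=\lambda_i$ on $\{k\ne0\}$. Lemma \ref{l comm}, applied to $\pm f_i(a_\alpha)$, gives
$$|\lambda_i|\,N(U_{g_i(a_\alpha)}d)\le N(f_i(a_\alpha))\le c+m\eta .$$
Let $d$ tend weak$^*$ to $e_{i,\alpha}$. Lower semicontinuity and \eqref{e close} yield $|\lambda_i|N^{**}(e_{i,\alpha})\le c+3m\eta$. Passing to the limit in $\alpha$, we get $|\lambda_i|N^{**}(e_i)\le c+3m\eta$. This proves the inequality $\ge$. In particular, $N^{**}(f)\le N^{**}(e)$ for all projections $f\le e$ in $J^{**}$.\smallskip

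For the other inequality, fix $\alpha$ and let $Y_i$ be the norm closure of $U_{g_i(a_\alpha)}(J)$. These subspaces are mutually orthogonal, and $z_{i,\alpha}\in Y_i^{**}$. Approximating each $z_{i,\alpha}$ from $Y_i$ by means of (G), and using the M-property of $N$, we find that
$$N^{**}\Big(\sum_i\lambda_iz_{i,\alpha}\Big)\le\max_i|\lambda_i|N^{**}(z_{i,\alpha}).$$
By \eqref{e close} and the monotonicity just proved,
$$N^{**}\Big(\sum_i\lambda_ie_{i,\alpha}\Big)\le\max_i|\lambda_i|N^{**}(e_i)+2(n+1)m\eta .$$
We conclude by passing to the limit in $\alpha$ and letting $\eta\to0$.
\end{proof}

\begin{thm}\label{t JB}
Let $N$ be a continuous M-seminorm on a JB-algebra $J$. There is a positive central element $h\in J^{**}$ such that $N^{**}(x)=\|h\circ x\|$ for all $x\in J^{**}$.
\end{thm}

\begin{proof}
Fix $s\ge0$. By lower semicontinuity and Zorn's lemma, there is a projection $z_s\in J^{**}$ which is maximal subject to $N^{**}(z_s)\le s$. We claim that $z_s$ is central.

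Otherwise there is $y\ne0$ with $z_s\circ y=\frac12y$. By Peirce arithmetic, all odd powers of $y$ satisfy the same equation, and hence so does $w=\operatorname{sgn}(y)$. It follows that $w^2=e+f$ for projections $e\le z_s$ and $f\le 1-z_s$, and that $e\circ w=f\circ w=\frac12w$. Thus $e,f,w$ span a copy of $H_2(\RR)$, on which $N^{**}$ is an M-seminorm by \eqref{e max}. Proposition \ref{p H2} gives $N^{**}(f)=N^{**}(e)\le s$. Then $N^{**}(z_s+f)\le s$, contradicting maximality.\smallskip

If $e$ is a projection with $N^{**}(e)\le s$, then $N^{**}(z_s+(1-z_s)\circ e)\le s$ by \eqref{e max}, so $e\le z_s$. Conversely, $e\le z_s$ implies $N^{**}(e)\le s$. Hence $(z_s)_{s\geq 0}$ is an increasing, right continuous family of central projections, equal to $1$ for large $s$. Let $h\geq 0$ be the central element with $\chi_{[0,s]}(h)=z_s$. For a projection $e$,
$$N^{**}(e)\le s\iff e\le z_s\iff\|h\circ e\|\le s.$$
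So the formula holds for projections. By \eqref{e max} it holds for elements with finite spectrum, and these are norm dense.
\end{proof}

We can now describe the continuous M-seminorms on any JB$^*$-triple. We keep the notation of (T2).

\begin{thm}\label{t triples}
The continuous M-seminorms on a JB$^*$-triple $E$ are exactly the functions
\begin{equation}\label{e sup}
N(x)=\sup_\gamma N_\gamma(\pi_\gamma x)\qquad(x\in E),
\end{equation}
where $N_\gamma$ is a seminorm on $C_\gamma$, $\sup_\gamma\|N_\gamma\|<\infty$, and $N_\gamma$ is a scalar multiple of the norm whenever $C_\gamma$ has rank at least two.
\end{thm}

\begin{proof}
For such a family, each $N_\gamma\circ\pi_\gamma$ is an M-seminorm, and so is their supremum.

Conversely, let $N$ be a continuous M-seminorm. For $x\in E$, let $J_x$ be the self-adjoint part of $E(x)$. By (T1) and Theorem \ref{t JB}, $J_x^{**}$ is the self-adjoint part of $E_2^{**}(r(x))$, and it contains a positive central element $h_x$ with
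\begin{equation}\label{e hx}
N^{**}(y)=\|h_x\circ y\|\qquad(y\in J_x^{**}).
\end{equation}

Suppose that $C_\gamma$ has rank at least two. Given a rank-two tripotent $u\in C_\gamma$, choose $x$ as in (T3). Then $u$ is a projection in $J_x^{**}$, so $N^{**}$ is an M-seminorm on the self-adjoint part of $E_2^{**}(u)$ by \eqref{e hx}. By Proposition \ref{p Cartan}, $N^{**}$ takes a single value $w_\gamma$ on the minimal tripotents of $C_\gamma$. We put $N_\gamma=w_\gamma\|\cdot\|$. If $C_\gamma$ has rank one, we let $N_\gamma$ be the restriction of $N^{**}$.\smallskip

Fix $x\in E$ and write $J=J_x$, $h=h_x$. On $J^{**}$, the map $\pi_\gamma$ is multiplication by the central projection $r_\gamma=\pi_\gamma(r(x))$. We claim that
\begin{equation}\label{e lower}
N_\gamma(\pi_\gamma x)=\|h\circ\pi_\gamma x\|\le\|h\circ x\|=N(x).
\end{equation}
Only the first equality needs proof, and in rank one it is \eqref{e hx}. In higher rank, every non-zero projection under $r_\gamma$ dominates a minimal tripotent $e$ of $C_\gamma$, and $\|h\circ e\|=w_\gamma$. Applying this to the spectral projections of $h\circ r_\gamma$ under $r_\gamma$, we get $h\circ r_\gamma=w_\gamma r_\gamma$. The claim follows.\smallskip

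For the reverse inequality, let $\varepsilon>0$ and consider the equivalent norm $N_\varepsilon=\max\{N,\varepsilon\|\cdot\|\}$ on $J$. Its bidual norm is $\|h_\varepsilon\circ\cdot\|$, where $h_\varepsilon=\max\{h,\varepsilon\}$ is central and invertible. Its dual unit ball is therefore
$$\{\phi(h_\varepsilon\circ\cdot):\phi\in J^*,\ \|\phi\|\le1\}.$$
The extreme points of this set correspond to the $\phi$ for which $\phi$ or $-\phi$ is a pure state. By the Krein--Milman theorem, $N_\varepsilon(x)=|\phi(h_\varepsilon\circ x)|$ for some pure state $\phi$ of $J$. The support of $\phi$ is a minimal projection of $J^{**}$, hence a minimal tripotent of $E^{**}$, and so it lies in some $C_\gamma$. Then $\phi=\phi\circ\pi_\gamma$ on $J^{**}$, and by \eqref{e lower},
$$N(x)\le N_\varepsilon(x)\le\|h_\varepsilon\circ\pi_\gamma x\|\le\max\{N_\gamma(\pi_\gamma x),\varepsilon\|x\|\}.$$
Letting $\varepsilon\to0$ gives \eqref{e sup}.
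\end{proof}

\begin{cor}\label{c weights}
For a JB$^*$-triple $E$ the following are equivalent.
\begin{enumerate}[$a)$]
\item No quotient of $E$ by a closed ideal is a Hilbert space of dimension greater than one.
\item Every continuous M-seminorm on $E$ has the form $\sup_\gamma w_\gamma\|\pi_\gamma(\cdot)\|$ for a bounded family of numbers $w_\gamma\ge0$.
\end{enumerate}
Both statements hold for all C$^*$-algebras and JB$^*$-algebras.
\end{cor}

\begin{proof}
The subspace $\pi_\gamma(E)$ is norm closed and weak$^*$ dense in $C_\gamma$, so it equals $C_\gamma$ when the latter is a Hilbert space. Under $a)$, every factor of rank one is thus one dimensional, and $b)$ follows from Theorem \ref{t triples}.

Suppose that $q$ is a quotient map onto a Hilbert space of dimension greater than one, and let $\xi\ne0$. Then $|(q(\cdot)|\xi)|$ is a continuous M-seminorm whose kernel is not an ideal, so $b)$ fails.

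Finally, if $E$ is a JB$^*$-algebra, each $C_\gamma$ is a unital JB$^*$-algebra, so it has rank one only if it is $\CC$.
\end{proof}

\begin{cor}\label{c simple}
Let $E$ be a JB$^*$-triple without non-trivial closed ideals which is not a Hilbert space of dimension greater than one, for example a simple C$^*$-algebra. Let $T$ be a bounded linear map from $E$ into a Banach space such that $\|Tx+Ty\|=\max\{\|Tx\|,\|Ty\|\}$ whenever $x\perp y$. Then $T$ is a scalar multiple of an isometry.
\end{cor}

\begin{proof}
Each $\pi_\gamma$ is injective on $E$, hence isometric. Apply Corollary \ref{c weights} to $\|T(\cdot)\|$.
\end{proof}

\begin{rem}
The weights need not come from the centre of the algebra itself. If $H$ is infinite dimensional, the maximum of the norm and twice the essential norm is a complete M-norm on the factor $L(H)$.
\end{rem}

\section{Automatic continuity on bimodules over von Neumann algebras}

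In this section $X$ is an admissible bimodule over a von Neumann algebra $\M$. We call a seminorm $N$ on $X$ \emph{orthogonally monotone} if there is a constant $\kappa$ such that
$$N(x)\le\kappa N(x+y)\quad\hbox{whenever }x\perp y.$$
Every $p$-additive seminorm has this property. Given such an $N$, we say that a pair of projections $(e,f)$ is \emph{singular} if $N$ is unbounded on the unit ball of $eXf$.

\begin{lem}\label{l singular}
Let $N$ be an orthogonally monotone seminorm on $X$.
\begin{enumerate}[$a)$]
\item There is no infinite sequence of singular pairs $(e_n,f_n)$ in which the $e_n$ are mutually orthogonal and the $f_n$ are mutually orthogonal.
\item Let $e,f,u,v$ satisfy \eqref{e uv}, and suppose that $(e+uu^*,f+v^*v)$ is singular. Then there are orthonormal bases $\{\xi_+,\xi_-\}$ and $\{\eta_+,\eta_-\}$ of $\CC^2$ such that both $(e_{\xi_+},f_{\eta_+})$ and $(e_{\xi_-},f_{\eta_-})$ are singular.
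\end{enumerate}
\end{lem}

\begin{proof}
$a)$ Otherwise, choose $x_n\in e_nXf_n$ with $\|x_n\|\le2^{-n}$ and $N(x_n)\ge n$, and put $x=\sum_nx_n$. Since $x_n\perp x-x_n$, we get $n\le\kappa N(x)$ for every $n$.\smallskip

$b)$ With the notation \eqref{e Phi}, let $V$ be the set of all $a\in M_2(\CC)$ for which $N\circ\Phi_a$ is bounded on the unit ball of $eXf$. This is a linear subspace. It is proper, because otherwise $N$ would be continuous on each of the four corners of $(e+uu^*)X(f+v^*v)$, and hence on their sum.

Let $\ell\ne0$ be a linear functional on $M_2(\CC)$ vanishing on $V$. The singular value decomposition gives orthonormal bases $(\alpha_i)$ and $(\beta_j)$ with $\ell(\alpha_i\beta_j^t)=s_i\delta_{ij}$, where $s_1>0$ and $s_2\ge0$. Put $\xi_\pm=(\alpha_1\pm\alpha_2)/\sqrt2$ and $\eta_\pm=(\beta_1\pm\beta_2)/\sqrt2$. Then
$$\ell(\xi_+\eta_+^t)=\ell(\xi_-\eta_-^t)=\tfrac12(s_1+s_2)\ne0 ,$$
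so neither matrix belongs to $V$. Since $\Phi_{\xi\eta^t}$ is an isometry onto $e_\xi Xf_\eta$, both pairs are singular.
\end{proof}

\begin{proposition}\label{p free}
If $\M$ has no finite type I summand, then every orthogonally monotone seminorm on $X$ is continuous.
\end{proposition}

\begin{proof}
Let $\mathcal P$ be the set of projections $e$ such that $e\M e$ has no finite type I summand. It contains $1$ and is stable under equivalence. Halving the type II$_1$ part and the properly infinite part separately, we see that each member of $\mathcal P$ is the sum of two orthogonal, equivalent members of $\mathcal P$.

By Lemma \ref{l singular} $b)$, each singular pair in $\mathcal P\times\mathcal P$ thus splits into two orthogonal singular pairs in $\mathcal P\times\mathcal P$. If $(1,1)$ were singular, we could split it, keep one half, split the other, and continue indefinitely. This contradicts Lemma \ref{l singular} $a)$.
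\end{proof}

\begin{thm}\label{t automatic}
Let $X$ be an admissible bimodule over an arbitrary von Neumann algebra. Every complete orthogonally monotone norm $N$ on $X$ is equivalent to the original norm.
\end{thm}

\begin{proof}
Every non-zero central projection $z$ dominates a non-zero central projection $z'$ such that $N$ is continuous on $z'X$. Indeed, suppose that $z$ dominates a minimal central projection $z'$. Then either $z'X$ is finite dimensional or Proposition \ref{p free} applies to the factor $z'\M$. Otherwise $z$ dominates an infinite orthogonal sequence of non-zero central projections, and Lemma \ref{l singular} $a)$ applies. So there are central projections $z_i$ with sum $1$ such that $N$ is continuous on each $z_iX$.\smallskip

Suppose that $\|x_n\|\to0$ and $N(x-x_n)\to0$. Since $z_iy\perp(1-z_i)y$ for all $y\in X$,
$$N(z_ix)\le\kappa N(x-x_n)+N(z_ix_n)\to0 .$$
Thus $z_ix=0$ for all $i$, and $x=0$. The closed graph and open mapping theorems finish the proof.
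\end{proof}

\begin{cor}\label{c HP}
Every orthogonality preserving linear bijection $T$ from an admissible bimodule onto a JB$^*$-triple, or onto an admissible bimodule over any von Neumann algebra, is continuous.
\end{cor}

\begin{proof}
The norm $\|T(\cdot)\|$ is complete and orthogonally monotone with $\kappa=1$.
\end{proof}

\begin{rem}\label{r semi}
On a C$^*$-algebra, the orthogonally monotone norms with $\kappa=1$ are the \emph{semi-M-norms} of \cite{OPR}. For these norms and $X=\M$, Theorem \ref{t automatic} was proved there. It was asked whether complete semi-M-norms are continuous on every C$^*$-algebra (see \cite{Ram}). The answer is negative, already for $C[0,1]$.

We use a discontinuous separating functional of the kind found in \cite{Jar}. Let $P$ be the space of all $f\in C[0,1]$ such that $\{n:f(1/n)=0\}$ belongs to a fixed free ultrafilter. The monomials are linearly independent modulo $P$. So there is a linear functional $\psi$ vanishing on $P$ with $\psi(t^k)=k+1$ for all $k\geq0$. Put
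$$N(f)=\max\{\operatorname{diam}f([0,1]),\ |\psi(f)|\}.$$
This norm is discontinuous. It is complete, because $f\mapsto(f+\CC1,\psi(f))$ is a bijection onto $(C[0,1]/\CC1)\oplus\CC$, and the diameter is equivalent to the quotient norm.

Let $f,g\neq0$ with $fg=0$. By connectedness $f+g$ has a zero, so its range contains that of $f$. Also, one of $f,g$ lies in $P$, so $|\psi(f)|\le|\psi(f+g)|$. Hence $N(f)\le N(f+g)$.
\end{rem}

\section{Orthogonally additive norms on non-commutative $L^p$-spaces}

Up to and including Theorem \ref{t rigid}, we assume that $p=1$ or $2<p<\infty$, and that $N$ is a continuous $p$-additive seminorm on $L^p(\M)$.

\begin{lem}\label{l copy}
If $e,f,u,v$ satisfy \eqref{e uv} and $x=exf$, then $N(uxv)=N(x)$.
\end{lem}

\begin{proof}
The map $a\mapsto\Phi_a(x)$ sends orthogonal elements of $H_2(\RR)$ to orthogonal elements of $L^p(\M)$. So $a\mapsto N(\Phi_a(x))$ is $p$-additive. By Proposition \ref{p H2}, it takes the same value on the two diagonal rank-one projections.
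\end{proof}

\begin{proposition}\label{p finite}
If $\M$ has a faithful normal tracial state $\tau$, there is a positive $k\in Z(\M)$ such that $N(x)^p=\tr(k|x|^p)$ for all $x$.
\end{proposition}

\begin{proof}
We work in the tracial space $L^p(\M,\tau)$, which contains $\M$ as a dense subspace. The function $e\mapsto N(e)^p$ is completely additive on projections and dominated by $\|N\|^p\tau$. By the Radon--Nikodym theorem, there is a positive $k\in Z(\M)$ with $N(z)^p=\tau(kz)$ for all central projections $z$.

Suppose that $e$ is one of $n$ mutually orthogonal, equivalent projections whose sum $z$ is central. Lemma \ref{l copy} gives
$$nN(e)^p=N(z)^p=\tau(kz)=n\tau(ke).$$
Every projection in $\M$ is an orthogonal sum of projections of this kind \cite[Proposition 8.2.1]{KR}. So $N(e)^p=\tau(ke)$ for all projections. By the spectral theorem, $N(x)^p=\tau(k|x|^p)$ for all normal $x\in\M$.\smallskip

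Let $w$ be a unitary. The same argument, applied to the $p$-additive seminorm $N(w\,\cdot)$, gives a central $k_w$ with $N(wx)^p=\tau(k_w|x|^p)$ for normal $x$. If $z$ is a central projection, then $wz$ is normal, so $\tau(k_wz)=N(wz)^p=\tau(kz)$. Thus $k_w=k$. Every $x\in\M$ can be written as $w|x|$ with $w$ unitary, and the result follows by density.
\end{proof}

In a type III algebra an element of $L^p(\M)$ may have no non-trivial orthogonal decomposition, so a different argument is needed. We shall instead spread a functional over many orthogonal copies of itself. The weights we use are a variant of the embezzling states of \cite{DH}, whose connection with \eqref{e HS} was developed in \cite{LSWW}.

\begin{proposition}\label{p infinite}
If $\M$ is properly infinite, there is a positive $k\in Z(\M)$ such that $N(x)^p=\tr(k|x|^p)$ for all $x$.
\end{proposition}

\begin{proof}
Choose isometries $s_1,s_2,\dots$ in $\M$ with $\sum_ns_ns_n^*=1$, and let $e_n=\sum_{j\le n}s_js_j^*$. We first show that
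\begin{equation}\label{e module}
N(axb)\le N(x)\qquad(x\in L^p(\M),\ \|a\|,\|b\|\le1).
\end{equation}
Let $x=e_nxe_n$, let $a,b$ be unitaries of $e_n\M e_n$, and put $u=s_{n+1}e_n$. Apply Lemma \ref{l copy} to $x$ with the pair $(u,u^*)$, and to $axb$ with the pair $(ua^*,b^*u^*)$. This gives $N(x)=N(uxu^*)=N(axb)$. By the Russo--Dye theorem, $N(axb)\le N(x)$ for all contractions $a,b\in e_n\M e_n$. For general $a,x,b$ we have $e_nxe_n\to x$ and $e_nae_nxe_nbe_n\to axb$ in $L^p(\M)$, and \eqref{e module} follows. In particular, $N(x)=N(|x|)$.\smallskip

Put $\rho(\varphi)=N(\varphi^{1/p})^p$ for $\varphi\in L^1(\M)_+$. This function is positively homogeneous, additive on orthogonal elements, and uniformly continuous on bounded sets. By \eqref{e module}, $\rho(s\varphi s^*)=\rho(\varphi)$ for every isometry $s$. For a finite probability vector $\omega$ with positive entries, let
$$\varphi_\omega=\sum_n\omega_n\,s_n\varphi s_n^* .$$
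Then $\rho(\varphi_\omega)=\rho(\varphi)$. For $t>0$ we have $t\varphi=\theta_{-\log t}(\varphi)$, so the scaling property of $\tilde\tau$ gives $\widehat{t\varphi}=t\,\widehat\varphi\circ\theta_{\log t}$. Moreover, $\varphi\mapsto\widehat\varphi$ is additive on orthogonal elements and is unchanged under conjugation by isometries. Therefore
\begin{equation}\label{e hat}
\widehat{\varphi_\omega}=\sum_n\omega_n\,\widehat\varphi\circ\theta_{\log\omega_n}.
\end{equation}

We claim that $\rho(\varphi)=\rho(\psi)$ whenever $\varphi$ and $\psi$ agree as functionals on $Z(\M)$. Let $\omega(m)$ be the probability vector in which, for $0\le i,j<m$, the value $m^{-2}2^{-i}3^{-j}$ is repeated $2^i3^j$ times. Put $\alpha=\theta_{-\log2}$ and $\beta=\theta_{-\log3}$, and define contractions on $Z(\widetilde\M)_*$ by
$$A_m\zeta=\frac1{m^2}\sum_{0\le i,j<m}\zeta\circ\alpha^i\beta^j .$$
By \eqref{e hat},
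$$\big\|\widehat{\varphi_{\omega(m)}}-\widehat{\psi_{\omega(m)}}\big\|=\big\|A_m(\widehat\varphi-\widehat\psi)\big\|.$$
The numbers $\log2$ and $\log3$ generate a dense subgroup of $\RR$. So the common fixed points of $\alpha$ and $\beta$ in $Z(\widetilde\M)$ form the algebra $Z(\M)$, on which $\widehat\varphi-\widehat\psi$ vanishes. By the Hahn--Banach theorem, $\widehat\varphi-\widehat\psi$ lies in the closed span of the functionals $\zeta-\zeta\circ\alpha$ and $\zeta-\zeta\circ\beta$. On this closed span $A_m\to0$ pointwise. Now \eqref{e HS} provides unitaries $u_m$ with
$$\|u_m\varphi_{\omega(m)}u_m^*-\psi_{\omega(m)}\|_1\to0.$$
Along these two bounded sequences, $\rho$ takes the constant values $\rho(\varphi)$ and $\rho(\psi)$. The claim follows from uniform continuity.\smallskip

For arbitrary $\varphi,\psi\ge0$, the functionals $\varphi+\psi$ and $s_1\varphi s_1^*+s_2\psi s_2^*$ agree on $Z(\M)$. Hence $\rho(\varphi+\psi)=\rho(\varphi)+\rho(\psi)$. So $\rho$ extends to a bounded positive linear functional on $L^1(\M)$, that is, $\rho=\tr(k\,\cdot)$ for a positive $k\in\M$. Unitary invariance makes $k$ central. Finally, $N(x)^p=N(|x|)^p=\rho(|x|^p)$.
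\end{proof}

\begin{thm}\label{t rigid}
Let $\M$ be a von Neumann algebra, and let $p=1$ or $2<p<\infty$. The continuous $p$-additive seminorms on $L^p(\M)$ are exactly the maps $x\mapsto\|hx\|_p$ with $h\in Z(\M)$ positive.
\end{thm}

\begin{proof}
These maps are clearly $p$-additive. Conversely, write $1=\sum_jz_j$, where each $z_j$ is a central projection and $z_j\M$ either is properly infinite or has a faithful normal tracial state. By continuity, $N(x)^p=\sum_jN(z_jx)^p$. Propositions \ref{p finite} and \ref{p infinite} give positive central elements $k_j\in z_j\M$, all bounded by $\|N\|^p$. Take $h=\sum_jk_j^{1/p}$.
\end{proof}

We now show that, in the remaining range of $p$, non-central weights always occur.

\begin{thm}\label{t flexible}
For $1<p\le2$ there is $\varepsilon_p>0$ with the following property. If $\M$ is a von Neumann algebra and $b=b^*\in\M$ satisfies $\|b\|\le\varepsilon_p$, then
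$$N_b(x)=\big(\tr((1+b)|x|^p)\big)^{1/p}$$
is an equivalent $p$-additive norm on $L^p(\M)$.
\end{thm}

\begin{proof}
For $p=2$ take $\varepsilon_2=\frac12$, since $N_b(x)=\|x(1+b)^{1/2}\|_2$. Let $p<2$ and put $\varepsilon_p=\frac18(p-1)^2(2-p)$. The function $N_b$ is absolutely homogeneous and comparable with $\|\cdot\|_p$. It is $p$-additive because $|x+y|^p=|x|^p+|y|^p$ when $x\perp y$. It remains to prove that $N_b^p$ is convex.\smallskip

We first work in an algebra with a faithful normal finite trace $\tau$. Let $B$ be self-adjoint with $\|B\|\le2\varepsilon_p$, let $\delta>0$, and put $f(t)=(t^2+\delta^2)^{p/2}$. We claim that $A\mapsto\tau((1+B)f(A))$ is convex on the self-adjoint elements.

Fix self-adjoint $A$ and $Y$, and let $P$ be the spectral measure of $A$. Let $\nu$ be the positive measure on $\RR^2$ given by $\nu(S\times S')=\tau(P(S)YP(S')Y)$. Write $m=\max\{|\lambda|,|\mu|,\delta\}$. For $t$ between $\lambda$ and $\mu$ we have
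$$f''(t)\ge p(p-1)(t^2+\delta^2)^{p/2-1}\ge\tfrac12(p-1)m^{p-2}.$$
The usual formula for the second derivative of a trace function gives
\begin{equation}\label{e below}
\frac{d^2}{dt^2}\Big|_{t=0}\tau(f(A+tY))=\int\frac{f'(\lambda)-f'(\mu)}{\lambda-\mu}\,d\nu\ge\frac{p-1}2\int m^{p-2}\,d\nu .
\end{equation}

To estimate the term containing $B$, we use the formula
$$v^{p/2}=\frac{\sin(\pi p/2)}\pi\int_0^\infty\frac{v}{v+r}\,r^{p/2-1}dr$$
at $v=t^2+\delta^2$ and at $v=\delta^2$. Subtracting, and substituting $s^2=r+\delta^2$, we get
$$f(t)=\delta^p+\int_\delta^\infty\frac{t^2}{t^2+s^2}\,k(s)\,ds,$$
where
$$0\le k(s)=\frac{2\sin(\pi p/2)}{\pi}\,\frac{(s^2-\delta^2)^{p/2}}s\le s^{p-1}.$$
When $A+tY$ is substituted in the kernel, its derivatives in $t$ are $O(s^{-2})$ at infinity, so we may differentiate under the integral. Note that $t^2/(t^2+s^2)=1-s\operatorname{Im}(t-is)^{-1}$. With $G=(A-is)^{-1}$, the second derivative of $(A+tY-is)^{-1}$ at $0$ is $2GYGYG$. By the Cauchy--Schwarz inequality,
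$$|\tau(BGYGYG)|\le\|B\|\,\tau(|G|^2Y|G|Y)=\|B\|\int\frac{d\nu}{(\lambda^2+s^2)(\mu^2+s^2)^{1/2}} .$$
For $s\ge\delta$ the denominator is at least $s^2\max\{s,m\}$, and
$$\int_0^\infty\frac{s^{p-2}}{\max\{s,m\}}\,ds=\frac{m^{p-2}}{(p-1)(2-p)}.$$
Consequently,
\begin{equation}\label{e above}
\left|\frac{d^2}{dt^2}\Big|_{t=0}\tau(Bf(A+tY))\right|\le\frac{2\|B\|}{(p-1)(2-p)}\int m^{p-2}\,d\nu .
\end{equation}
The claim follows from \eqref{e below}, \eqref{e above} and the choice of $\varepsilon_p$. Letting $\delta\to0$, we see that $\tau((1+B)|A|^p)$ is convex in $A$.

Now let $\M$ have a faithful normal finite trace $\tau$, and apply this in $M_2(\M)$ to
$$A=\begin{pmatrix}0&x^*\\x&0\end{pmatrix},\qquad B=\begin{pmatrix}2b&0\\0&0\end{pmatrix}.$$
The resulting function of $x$ is $2\tau((1+b)|x|^p)$. So $N_b^p$ is convex on $\M$, and by density on $L^p(\M,\tau)$.\smallskip

Finally, let $\M$ be arbitrary. Any two elements of $L^p(\M)$ lie in $L^p(e\M e)$ for a $\sigma$-finite projection $e$. Replacing $b$ by $ebe$, we may assume that $\M$ is $\sigma$-finite. Haagerup's reduction theorem \cite[\S\S2--3]{HJX} gives a $\sigma$-finite algebra $\R\supseteq\M$ and increasing finite subalgebras $\R_n$, with normal conditional expectations $\mathcal E_n:\R\to\R_n$, such that $L^p(\M)\subseteq L^p(\R)$ and $\bigcup_nL^p(\R_n)$ is dense in $L^p(\R)$. For $x\in L^p(\R_n)$,
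$$\tr((1+b)|x|^p)=\tr((1+\mathcal E_n(b))|x|^p).$$
Thus $N_b^p$ is convex on each $L^p(\R_n)$, and by continuity on $L^p(\R)$.
\end{proof}

We can now state the main result on $L^p$-spaces.

\begin{thm}\label{t main}
Let $\M$ be an arbitrary von Neumann algebra and let $1\le p<\infty$.
\begin{enumerate}[$a)$]
\item Every complete $p$-additive norm on $L^p(\M)$ is equivalent to $\|\cdot\|_p$.
\item If $p=1$ or $p>2$, every such norm has the form $x\mapsto\|hx\|_p$ for a positive invertible $h\in Z(\M)$.
\item If $1<p\le2$ and $\M$ is not abelian, there are complete $p$-additive norms on $L^p(\M)$ which are not of this form.
\end{enumerate}
\end{thm}

\begin{proof}
Statement $a)$ is a case of Theorem \ref{t automatic}. Statement $b)$ follows from $a)$ and Theorem \ref{t rigid}, where $h$ is invertible because the two norms are equivalent. For $c)$, apply Theorem \ref{t flexible} with a non-central $b$. If $N_b=\|h\,\cdot\|_p$ with $h$ positive and central, then $\tr((1+b)\varphi)=\tr(h^p\varphi)$ for all $\varphi\ge0$. So $1+b=h^p$ would be central.
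\end{proof}

For factors, neither completeness nor injectivity is needed.

\begin{cor}
Let $\M$ be a factor of any type, and let $p=1$ or $2<p<\infty$. Let $T$ be a linear map from $L^p(\M)$ into a normed space such that $\|Tx+Ty\|^p=\|Tx\|^p+\|Ty\|^p$ whenever $x\perp y$. Then $T$ is a scalar multiple of an isometry.
\end{cor}

\begin{proof}
The seminorm $\|T(\cdot)\|$ is continuous, either because $\M$ is finite dimensional or by Proposition \ref{p free}. Apply Theorem \ref{t rigid}.
\end{proof}

\end{document}
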